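\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[margin=1.1in]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newcommand\C{\mathbb{C}}
\newcommand\Z{\mathbb{Z}}
\newcommand\kk{\Bbbk}
\newcommand\bH{\mathbf{H}}
\newcommand\cP{\mathcal{P}}
\newcommand\cC{\mathcal{C}}
\newcommand\sx{\mathsf{x}}
\newcommand\sy{\mathsf{y}}
\newcommand\sfc{\mathsf{c}}
\newcommand\sfe{\mathsf{e}}
\newcommand\ep{\varepsilon}
\DeclareMathOperator{\Frac}{Frac}
\DeclareMathOperator{\Spec}{Spec}

\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lem}[theo]{Lemma}
\newtheorem{cor}[theo]{Corollary}
\theoremstyle{definition}
\newtheorem{defin}[theo]{Definition}
\newtheorem{rem}[theo]{Remark}
\numberwithin{equation}{section}
\setenumerate[1]{label=(\alph*)}

\begin{document}

\title{The double affine Hecke--Clifford superalgebra}
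\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We introduce a five-parameter family of superalgebras generated by the Iwahori--Hecke algebra of type $A$ and four odd involutions. It is a nondegenerate counterpart of the odd rational double affine Hecke algebra of Khongsap and Wang. We prove a basis theorem for all values of the parameters. We also show that the centers form a flat family of normal Cohen--Macaulay varieties deforming the symmetric power of the plane, and that the generic simple modules have dimension $4^n n!$.
\end{abstract}

\maketitle

\section{Introduction}

The group algebra of the symmetric group $S_n$ is the first member of a hierarchy of Hecke algebras, which has a finite, an affine, and a double affine level. Each level has a degenerate form, containing $\C S_n$, and a nondegenerate form, containing the Iwahori--Hecke algebra $H_n$. The projective representation theory of $S_n$ leads to a parallel hierarchy of superalgebras. In that hierarchy, the double affine level has so far been available only in degenerate form. Our goal is to construct a nondegenerate form and to determine its basic structure.

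It is helpful to keep the classical picture in mind. Cherednik's double affine Hecke algebra \cite{Che05} is generated by two affine Hecke algebras that share a copy of $H_n$. It has a Poincar\'e--Birkhoff--Witt basis and a duality that exchanges the two affine subalgebras, and it degenerates to the rational Cherednik algebra. When the quantization parameter is trivial, these algebras are finite over their centers, and the centers are the coordinate rings of Calogero--Moser spaces \cite{EG02,Obl04}. Sahi's algebra of type $C^\vee C_n$ \cite{Sah99} is a version with more parameters.

On the spin side, $\C S_n$ is replaced by the Sergeev superalgebra, which is the smash product of $S_n$ with a Clifford superalgebra. Its nondegenerate form is Olshanski's Hecke--Clifford superalgebra \cite{Ols92}. The degenerate and nondegenerate affine versions were found by Nazarov \cite{Naz97} and by Jones and Nazarov \cite{JN99}. Wang \cite{Wan09} asked whether double affine Hecke algebras exist for the spin symmetric group, and he constructed rational and trigonometric ones; see \cite{KW08,Kho09} for other classical types. These algebras have no duality. Khongsap and Wang \cite{KW09} then discovered a rational algebra $\mathbb{H}^{cc}_{S_n}(t,u)$ that does have one. It contains two Clifford superalgebras, is finite over its center, and is Morita superequivalent to their \emph{odd double affine Hecke algebra}; see also \cite{BB09}. All of these double affine algebras contain $\C S_n$. The recent double affine Frobenius Hecke algebras \cite{Mat26} are nondegenerate, but they extend the quantum affine wreath algebras, in which the Frobenius generators pass through a crossing in both directions. The Clifford generators of Olshanski's superalgebra do not have this property.

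There is a concrete obstacle to deforming $\mathbb{H}^{cc}_{S_n}(t,u)$. Its two sets of Clifford generators anticommute with each other, and this is incompatible with the Hecke--Clifford relations unless the Hecke parameter is trivial (Remark~\ref{obstacle}). We avoid the obstacle by giving up polynomial generators. Savage \cite[\S7]{Sav24} observed that the affine Hecke--Clifford superalgebra is generated over $H_n$ by two families of odd involutions, one passing over crossings and one passing under them. We use four such families, attached to the sides of a square. Opposite sides generate affine Hecke--Clifford superalgebras, and each corner imposes one scalar anticommutator. The result is the \emph{double affine Hecke--Clifford superalgebra}
\[
  \bH=\bH_n(z;\alpha,\beta,\gamma,\delta)
\]
of Definition~\ref{Hdef}, where $z=q-q^{-1}$ is the Hecke parameter. It has a duality exchanging its two affine subalgebras $A$ and $A'$ (Proposition~\ref{duality}). Our first main result, Theorem~\ref{basis}, states that multiplication
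\[
  A\otimes_{H_n}A'\longrightarrow\bH
\]
is bijective for all values of the parameters. Our second, Theorem~\ref{degen}, shows that $\bH$ degenerates flatly to $\mathbb{H}^{cc}_{S_n}(t,u)$, for all $t$ and $u$.

In the last section we study the center $Z$ of $\bH$. Away from an explicit discriminant, $\bH$ is a crossed product of $S_n$ with a Clifford algebra on $4n$ generators (Proposition~\ref{local}). This description plays the role of the Dunkl embedding in \cite{EG02,Obl04}. Combining it with the duality gives our third main result, Theorem~\ref{center}. The ring $Z$ is a normal Cohen--Macaulay domain, and it varies flatly with the parameters. At $z=0$ it is the coordinate ring of the $n$-th symmetric power of the plane. The simple $\bH$-modules have dimension at most $4^nn!$, with equality generically.

\subsection*{Further directions and open problems}

We treat only type $A$, and only the self-dual family of \cite{KW09}. That paper also defines rational algebras of types $B$ and $D$, and it would be interesting to deform them.

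We do not determine the singular locus of $\Spec Z$. By analogy with Calogero--Moser spaces, one may hope that it is empty for generic parameters. A description of $\Spec Z$ as a moduli space would be a natural way to decide this.

For $n=1$, our superalgebra is a deformation, of the kind studied by Etingof and Rains \cite{ER05}, of the group algebra of the reflection group of a square. The three Euclidean triangle groups should give rise to similar superalgebras in every rank. Our proof of the basis theorem uses a pair of opposite sides, so it does not apply to them.

\section{The affine Hecke--Clifford superalgebra}

We fix $n\ge1$, a commutative $\C$-algebra $\kk$, and an element $z\in\kk$. Algebras and unadorned tensor products are over $\kk$, and tensor products of superalgebras are formed with the usual sign rule. We write $\bar f$ for the parity of a homogeneous element $f$. The brackets $[f,g]=fg-gf$ and $\{f,g\}=fg+gf$ never involve parities. They satisfy
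\begin{equation}\label{jacobi}
  [\{f,g\},h]=[f,\{g,h\}]+[g,\{f,h\}].
\end{equation}

The Iwahori--Hecke algebra $H_n$ is generated by even elements $T_1,\dots,T_{n-1}$, subject to the braid relations and $T_i^2=zT_i+1$. Thus $T_i^{-1}=T_i-z$. We denote its standard basis by $T_w$, $w\in S_n$, and the simple transpositions by $s_i$.

\begin{defin}
Consider a superalgebra that receives a homomorphism from $H_n$. Let $v=(v_1,\dots,v_n)$ be a tuple of its odd elements, with $T_iv_j=v_jT_i$ whenever $j\ne i,i+1$. We call $v$ an \emph{over family} if $T_iv_i=v_{i+1}T_i$ for all $i$, and an \emph{under family} if $T_iv_{i+1}=v_iT_i$ for all $i$. A family is a \emph{token} if, in addition, $v_i^2=1$ and $\{v_i,v_j\}=0$ for $i\neq j$.
\end{defin}

Since $T_i^{-1}=T_i-z$, we have
\begin{equation}\label{slide}
\begin{aligned}
  T_iv_{i+1}&=v_iT_i+z(v_{i+1}-v_i) &&\text{if $v$ is an over family},\\
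  T_iv_i&=v_{i+1}T_i+z(v_i-v_{i+1}) &&\text{if $v$ is an under family}.
\end{aligned}
\end{equation}
Over and under families are exchanged by the substitution $T_i\mapsto -T_i^{-1}$. They are also exchanged by the \emph{reflection of indices} $T_i\mapsto T_{n-i}$, $v_j\mapsto v_{n+1-j}$.

\begin{lem}\label{transport}
Let $v$ and $v'$ be families.
\begin{enumerate}
\item If $\{v_i,v'_j\}=0$ for one pair $i<j$, then this holds for all $i<j$.
\item Suppose that $v$ is an over family and $v'$ is an under family. If $\{v_i,v'_j\}=0$ for one pair $i\ne j$, then this holds for all $i\ne j$.
\item An odd element commuting with $T_2,\dots,T_{n-1}$ is the first entry of a unique under family. An odd element commuting with $T_1,\dots,T_{n-2}$ is the last entry of a unique over family.
\end{enumerate}
\end{lem}

\begin{proof}
For $i<j<n$, conjugation by one of $T_j^{\pm1}$ sends $(v_i,v'_j)$ to $(v_i,v'_{j+1})$. For $i+1<j$, conjugation by one of $T_i^{\pm1}$ sends $(v_i,v'_j)$ to $(v_{i+1},v'_j)$. This proves (a). In the setting of (b), conjugation by $T_i$ sends $(v_i,v'_{i+1})$ to $(v_{i+1},v'_i)$, so (b) follows from (a).

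For (c), let $d$ commute with $T_2,\dots,T_{n-1}$. We are forced to put $d_j=g^{-1}dg$, where $g=T_1\dotsm T_{j-1}$. If $i>j$, then $T_i$ commutes with $g$ and $d$. If $i<j-1$, then $gT_i=T_{i+1}g$. In both cases $T_i$ commutes with $d_j$. The second assertion follows by reflection of indices.
\end{proof}

\begin{defin}
The \emph{affine Hecke--Clifford superalgebra} $A$ is generated by $H_n$, an over token $a$, and an under token $c$, subject to $\{a_i,c_j\}=0$ for $i\ne j$.
\end{defin}

This is the presentation of \cite[\S7]{Sav24}, rescaled so that the odd generators square to $1$. (There the last relation is an instance of the super interchange law.) To compare it with \cite{JN99,BK01}, put $X_i=a_ic_i$. The $X_i$ commute with each other, we have $a_iX_i=X_i^{-1}a_i$, and the relation $T_ic_{i+1}=c_iT_i$ is equivalent to the familiar relation $(T_i+za_ia_{i+1})X_iT_i=X_{i+1}$.

Let $\cP=\kk\langle a,c\rangle/(a^2-1,\,c^2-1)$, with $a$ and $c$ odd. The element $x=\{a,c\}$ is central, and $\cP$ is a Clifford algebra over $\kk[x]$ with basis $1,a,c,ac$. Put $\cP_n=\cP^{\otimes n}$. It has generators $a_i,c_i$ and central elements $x_i=\{a_i,c_i\}=X_i+X_i^{-1}$, and $S_n$ acts on it by permuting indices.

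\begin{prop}[{\cite[\S3]{JN99}, \cite[Th.~2.2]{BK01}}]\label{affinebasis}
Multiplication $\cP_n\otimes H_n\to A$ is bijective. Equivalently, the elements $X^\lambda a^\kappa T_w$, for $\lambda\in\Z^n$, $\kappa\in\{0,1\}^n$, and $w\in S_n$, form a basis of $A$.
\end{prop}

The cited results are stated over fields. These elements span by \eqref{slide}, so their independence over $\C(q)$, with $z=q-q^{-1}$, gives the statement over $\C[z]$. The general case follows by base change.

We will need the intertwiners of \cite{JN99} in the following form. Define
\[
  M_i=(a_i-a_{i+1})(c_i-c_{i+1})-x_i,\qquad \varphi_i=(x_i-x_{i+1})T_i+zM_i .
\]

\begin{lem}\label{intertwiner}
We have $\varphi_if=s_i(f)\varphi_i$ for all $f\in\cP_n$. Furthermore,
\[
  s_i(M_i)-M_i=x_i-x_{i+1},\qquad M_i\,s_i(M_i)=x_ix_{i+1}-4 .
\]
\end{lem}

\begin{proof}
We may take $i=1$. Put $p=a_1-a_2$ and $r=c_1-c_2$, so that $M_1=pr-x_1$. We have $pa_1=-a_2p$ and $pa_2=-a_1p$, and similarly for $r$ and $c$. Also $\{r,a_1\}=\{p,c_1\}=x_1$ and $\{r,a_2\}=\{p,c_2\}=-x_2$. It follows that
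\begin{align*}
  M_1a_1&=a_2M_1, & M_1a_2&=a_1M_1+(x_1-x_2)p,\\
  M_1c_2&=c_1M_1, & M_1c_1&=c_2M_1-(x_1-x_2)r .
\end{align*}
By \eqref{slide}, $T_1a_2=a_1T_1-zp$ and $T_1c_1=c_2T_1+zr$. This gives the first assertion for $f\in\{a_1,a_2,c_1,c_2\}$, and the other generators commute with $\varphi_1$.

Finally, $s_1(M_1)=pr-x_2$. Since $p^2=r^2=2$ and $\{p,r\}=x_1+x_2$, we have $(pr)^2=(x_1+x_2)pr-4$. The two remaining formulas follow.
\end{proof}

\section{The double affine Hecke--Clifford superalgebra}

In this section we introduce our main object and record its first properties. We fix four more parameters $\alpha,\beta,\gamma,\delta\in\kk$.

\begin{defin}\label{Hdef}
The \emph{double affine Hecke--Clifford superalgebra} $\bH=\bH_n(z;\alpha,\beta,\gamma,\delta)$ is generated by $H_n$, over tokens $a,b$, and under tokens $c,d$, subject to the relations
\begin{gather}
  \{a_i,c_j\}=\{a_i,d_j\}=\{b_i,c_j\}=\{b_i,d_j\}=0,\qquad i\ne j,\label{rel1}\\
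  \{a_i,b_j\}=\{d_i,c_j\}=0,\qquad i<j,\label{rel2}\\
  \{d_1,a_1\}=\alpha,\qquad\{a_n,b_n\}=\beta,\qquad\{b_n,c_n\}=\gamma,\qquad\{c_1,d_1\}=\delta.\label{corner}
\end{gather}
\end{defin}

To visualize these relations, label the sides of a square by $a,b,c,d$ in cyclic order. Place $n$ points along the diagonal that runs from the corner $da$ to the corner $bc$. Think of $v_i$ as an arc that joins the $i$-th point to the side $v$ without crossing the diagonal. Then disjoint arcs anticommute, and \eqref{corner} consists of one relation for each corner.

Conjugating by the $T_i$ shows that $\{a_i,b_i\}=\beta$ and $\{c_i,d_i\}=\delta$ for all $i$. Let $A'$ be a second copy of $A$, with tokens $b,d$ in place of $a,c$, and let $\cP'_n\subseteq A'$ be the corresponding copy of $\cP_n$. We put
\[
  Y_i=b_id_i,\qquad y_i=\{b_i,d_i\}=Y_i+Y_i^{-1}.
\]
There are evident homomorphisms $A\to\bH$ and $A'\to\bH$.

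\begin{prop}\label{duality}
There is an isomorphism $\Omega\colon\bH_n(z;\alpha,\beta,\gamma,\delta)\to\bH_n(z;\alpha,\delta,\gamma,\beta)$ given by
\[
  T_i\mapsto-T_i^{-1},\qquad a_i\leftrightarrow d_i,\qquad b_i\leftrightarrow c_i .
\]
It exchanges $X_i$ with $Y_i^{-1}$, and $x_i$ with $y_i$.
\end{prop}

\begin{proof}
The assignment $T_i\mapsto-T_i^{-1}$ is an involution of $H_n$ that exchanges over and under tokens. The relations \eqref{rel1} and \eqref{rel2} are permuted. So are the relations \eqref{corner}, since $\{a_i,b_i\}$ and $\{c_i,d_i\}$ do not depend on $i$.
\end{proof}

\begin{rem}\label{special}
For $n=1$, the elements $x=\{a,c\}$ and $y=\{b,d\}$ are central by \eqref{jacobi}. Thus $\bH_1$ is the Clifford algebra over $\kk[x,y]$ whose generators $a,b,c,d$ have the matrix of anticommutators
\[
  \begin{pmatrix}2&\beta&x&\alpha\\ \beta&2&\gamma&y\\ x&\gamma&2&\delta\\ \alpha&y&\delta&2\end{pmatrix}.
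\]
The even elements $da,ab,bc,cd$ satisfy quadratic equations and have product $1$. These are the relations of the double affine Hecke algebra of type $C^\vee C_1$ with trivial quantization parameter.

For arbitrary $n$ and $z=0$, each token is permuted by $H_n=\kk S_n$. Conjugating the defining relations then shows that $\bH=\bH_1^{\otimes n}\rtimes S_n$.
\end{rem}

The anticommutators that do not appear in Definition~\ref{Hdef} are not scalars in general. Conjugate $\{a_i,b_{i+1}\}=0$ and $\{a_i,d_i\}$ by $T_i$, and use \eqref{slide} together with $T_i^{-1}a_{i+1}=a_iT_i^{-1}$. This gives
\begin{align}
  \{a_{i+1},b_i\}&=-z\bigl(a_{i+1}(b_{i+1}-b_i)+(b_{i+1}-b_i)a_i\bigr)T_i^{-1},\label{cross1}\\
  \{a_{i+1},d_{i+1}\}&=T_i\{a_i,d_i\}T_i^{-1}+z\bigl(a_{i+1}(d_{i+1}-d_i)+(d_{i+1}-d_i)a_i\bigr)T_i^{-1}.\label{cross2}
\end{align}

\begin{rem}\label{obstacle}
Let $n\ge2$, and suppose that an over token $a$ and a second token $v$, in some superalgebra, satisfy $\{a_i,v_j\}=0$ for all $i$ and $j$. The computation that gave \eqref{cross1} or \eqref{cross2}, according to the type of $v$, yields $z(a_2-a_1)(v_2-v_1)=0$. Both factors in parentheses are invertible, so $z=0$ in that superalgebra. This is the obstacle mentioned in the introduction.
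\end{rem}

We conclude with a shorter presentation, which we will use to construct modules.

\begin{lem}\label{short}
The superalgebra $\bH$ is generated by $A$ and two odd elements $d=d_1$ and $b=b_n$, subject to the following relations.
\begin{enumerate}
\item We have $d^2=b^2=1$. If $n\ge2$, then $\{d,b\}=0$.
\item We have $\{d,a_1\}=\alpha$, $\{d,c_1\}=\delta$, $\{b,a_n\}=\beta$, and $\{b,c_n\}=\gamma$. Moreover, $d$ anticommutes with $a_j,c_j$ for $j>1$, and $b$ anticommutes with $a_j,c_j$ for $j<n$.
\item The element $d$ commutes with $T_2,\dots,T_{n-1}$, and $b$ commutes with $T_1,\dots,T_{n-2}$.
\item If $n\ge2$, then $\{d,T_1^{-1}dT_1\}=0$ and $\{b,T_{n-1}^{-1}bT_{n-1}\}=0$.
\end{enumerate}
\end{lem}

\begin{proof}
These relations hold in $\bH$. Conversely, by (c) and Lemma~\ref{transport}(c), the elements $d$ and $b$ extend uniquely to an under family and an over family. By (a), (d), and Lemma~\ref{transport}(a), these families are tokens. The relations \eqref{corner} are part of (b). The relations \eqref{rel1} and \eqref{rel2} follow from (a), (b), and parts (a) and (b) of Lemma~\ref{transport}.
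\end{proof}

\section{The basis theorem}

As is customary for Hecke algebras, we prove linear independence by building the induced module directly. The useful feature here is that $d_1$ and $b_n$ each interact with only one tensor factor of $\cP_n$.

Let $\partial$ and $\partial'$ be the odd superderivations of $\cP_n$ determined by
\[
  \partial(a_1)=\alpha,\quad\partial(c_1)=\delta,\qquad\partial'(a_n)=\beta,\quad\partial'(c_n)=\gamma,
\]
and by vanishing on all other generators. An odd superderivation that sends the generators to scalars annihilates their anticommutators, so $\partial$ and $\partial'$ are well defined. We have $\partial^2=(\partial')^2=\{\partial,\partial'\}=0$, since these are derivations that vanish on the generators. By Lemma~\ref{short}(b), the following identities hold in $\bH$ for $f\in\cP_n$:
\begin{equation}\label{pass}
  d_1f=\partial(f)+(-1)^{\bar f}fd_1,\qquad b_nf=\partial'(f)+(-1)^{\bar f}fb_n .
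\end{equation}

\begin{theo}\label{basis}
Multiplication $A\otimes_{H_n}A'\to\bH$ is bijective. Thus $\bH$ is a free $\kk$-module with basis
\[
  X^\lambda a^\kappa\,Y^\mu b^\nu\,T_w,\qquad\lambda,\mu\in\Z^n,\quad\kappa,\nu\in\{0,1\}^n,\quad w\in S_n .
\]
\end{theo}

\begin{proof}
Let $V=A\otimes_{H_n}A'$. By Proposition~\ref{affinebasis}, we may identify this left $A$-module with $\cP_n\otimes A'$. Define odd operators $d$ and $b$ on $V$ by
\begin{equation}\label{dunkl}
\begin{aligned}
  d(f\otimes g)&=\partial(f)\otimes g+(-1)^{\bar f}f\otimes d_1g,\\
  b(f\otimes g)&=\partial'(f)\otimes g+(-1)^{\bar f}f\otimes b_ng .
\end{aligned}
\end{equation}
We verify the relations of Lemma~\ref{short}. Relation (b) follows from the Leibniz rule. Relation (a) follows from $\partial^2=(\partial')^2=\{\partial,\partial'\}=0$ and the relations of $A'$.

The operators $T_i$, $d$, and $b$ preserve $V_0=1\otimes A'$, where they act as left multiplication by $T_i$, $d_1$, and $b_n$. So (c) and (d) hold on $V_0$. Since $V=\cP_nV_0$, we can use the following principle.
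\begin{quote}
Let $\psi$ be an operator that vanishes on $V_0$. Suppose that, for each $v\in\{a_j,c_j:1\le j\le n\}$, we have $\psi v=v'\psi$ for some $v'\in\cP_n$. Then $\psi=0$.
\end{quote}

First let $\psi=[d,T_i]$, with $i\ge2$. By \eqref{slide}, we have $T_iv=s_i(v)T_i+\ell$, where $\ell$ is a linear combination of generators with indices $i$ and $i+1$. We have $\{d,\ell\}=0$, and $\{d,v\}=\{d,s_i(v)\}$ is a scalar. Therefore
\[
  \psi v=-s_i(v)\psi+\{d,\ell\}=-s_i(v)\psi,
\]
and so $\psi=0$.

Next write $T=T_1$ and $d^\pm=T^{\pm1}dT^{\mp1}$, and let $\psi=\{d,d^-\}$. With $S=dTd$, the relation $d^2=1$ gives
\[
  \psi=(S-z)T+(T-z)S=\{S,T\}-z(S+T).
\]
Hence $[T,\psi]=[T^2-zT,S]=0$. It follows that we also have $\psi=T\psi T^{-1}=\{d,d^+\}$. Now
\[
  \{d^-,a_1\}=T^{-1}\{d,a_2\}T=0,\qquad\{d^+,c_1\}=T\{d,c_2\}T^{-1}=0,
\]
while $\{d,a_1\}$ and $\{d,c_1\}$ are scalars. Applying \eqref{jacobi} to the two expressions for $\psi$, we see that $\psi$ commutes with $a_1$ and with $c_1$. As it commutes with $T$, it also commutes with $a_2$ and $c_2$. For $j\ge3$, both $d$ and $d^-$ anticommute with $a_j$ and $c_j$, so $\psi$ commutes with these as well. Thus $\psi=0$.

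This proves (c) and (d) for $d$. The proof for $b$ is obtained by reflection of indices, which exchanges the roles of $a$ and $c$. For (d), this gives $\{b,T_{n-1}bT_{n-1}^{-1}\}=0$, which is conjugate to the required relation.

Hence $V$ is an $\bH$-module. By \eqref{pass}, the multiplication map $V\to\bH$ is $\bH$-linear. Its image contains $1$, so it is surjective. It is injective because $h\mapsto h(1\otimes1)$ sends $fg$ to $f\otimes g$ for all $f\in\cP_n$ and $g\in A'$. The basis is then obtained from Proposition~\ref{affinebasis}.
\end{proof}

\begin{cor}
The homomorphisms $A\to\bH$ and $A'\to\bH$ are injective. For any $A'$-supermodule $N$, the induced supermodule $\bH\otimes_{A'}N$ is isomorphic to $A\otimes_{H_n}N=\cP_n\otimes N$, with $d_1$ and $b_n$ acting by the formulas \eqref{dunkl}.
\end{cor}

\section{The rational degeneration}

In this section we recover the algebra of Khongsap and Wang. We use sans serif letters for their generators.

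\begin{defin}[{\cite[Def.~3.1]{KW09}}]
For $t,u\in\C$, the superalgebra $\mathbb{H}^{cc}_{S_n}(t,u)$ is generated by $S_n$, commuting even elements $\sx_1,\dots,\sx_n$, commuting even elements $\sy_1,\dots,\sy_n$, and $2n$ pairwise anticommuting odd involutions $\sfc_i,\sfe_i$. The group $S_n$ permutes each of these four families. The element $\sfc_i$ anticommutes with $\sx_i$, the element $\sfe_i$ anticommutes with $\sy_i$, and all other pairs of a Clifford generator and a polynomial generator commute. Finally, writing $s_{ij}$ for a transposition,
\begin{align}
  [\sy_i,\sx_j]&=u(1+\sfc_i\sfc_j)(1+\sfe_j\sfe_i)s_{ij},\qquad i\ne j,\label{KW1}\\
  [\sy_i,\sx_i]&=t\,\sfc_i\sfe_i-u\sum_{k\ne i}(1+\sfc_k\sfc_i)(1+\sfe_k\sfe_i)s_{ki}.\label{KW2}
\end{align}
\end{defin}

For the rest of the section, let $\kk=\C[\ep]$ and $\bH=\bH_n(u\ep^2;0,0,t\ep^2,0)$. By Theorem~\ref{basis}, $\bH$ embeds in $\bH[\ep^{-1}]$. Let $\Lambda$ be the subalgebra of $\bH[\ep^{-1}]$ generated by $\bH$ and the elements
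\[
  \xi_i=\ep^{-1}(c_i-a_i),\qquad\eta_i=\ep^{-1}(b_i-d_i).
\]

\begin{theo}\label{degen}
The algebra $\Lambda$ is free over $\C[\ep]$, and $\Lambda[\ep^{-1}]=\bH[\ep^{-1}]$. There is an isomorphism $\mathbb{H}^{cc}_{S_n}(t,u)\to\Lambda/\ep\Lambda$ given by
\[
  s_i\mapsto T_i,\qquad\sfc_i\mapsto a_i,\qquad\sfe_i\mapsto d_i,\qquad\sx_i\mapsto a_i\xi_i,\qquad\sy_i\mapsto d_i\eta_i .
\]
\end{theo}

\begin{proof}
We first find a basis of $\Lambda$. Let $Q$ be the subalgebra generated by the $a_i$ and $\xi_i$, and let $Q'$ be the one generated by the $d_i$ and $\eta_i$. We have $\xi_i^2=\ep^{-2}(2-x_i)$ and $\{a_i,\xi_i\}=-\ep\xi_i^2$. Hence the monomials $a^\kappa\xi^\lambda$, for $\kappa\in\{0,1\}^n$ and $\lambda\in\Z_{\ge0}^n$, form a basis of $Q$. The same applies to $Q'$. By \eqref{slide} and $z=u\ep^2$,
\begin{equation}\label{modep}
  T_if\in s_i(f)T_i+\ep Q\qquad\text{for } f\in Q,
\end{equation}
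and likewise for $Q'$. So $B=Q'H_n$ is an algebra. By Theorem~\ref{basis}, the $\C[\ep]$-module $\Lambda_0=QB\cong Q\otimes B$ is free, with basis
\begin{equation}\label{lattice}
  a^\kappa\xi^\lambda d^\nu\eta^\mu T_w .
\end{equation}

The module $\Lambda_0$ is stable under left multiplication by $Q$ and $H_n$. For our parameters, $\partial=0$, $\partial'(a_n)=0$, and $\partial'(\xi_n)=t\ep$. So $\partial'(Q)\subseteq\ep Q$, and \eqref{pass} shows that $\Lambda_0$ is stable under $d_1$ and $b_n$, hence under $\bH$.

Now consider $\Lambda_0/\ep\Lambda_0=(Q/\ep Q)\otimes_\C(B/\ep B)$. By \eqref{modep}, $T_i$ acts on it as $s_i\otimes T_i$. The elements $d_1$ and $b_n$ act as $\sigma\otimes d_1$ and $\sigma\otimes b_n$, where $\sigma(f)=(-1)^{\bar f}f$. Conjugating, we find that $d_i$ and $b_i$ act as $\sigma\otimes d_i$ and $\sigma\otimes b_i$ for every $i$. These two operators agree, because $b_i-d_i\in\ep B$. Therefore $\eta_i\Lambda_0\subseteq\Lambda_0$, and so $\Lambda=\Lambda_0$.

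We now compute in $\Lambda/\ep\Lambda$. Here the $T_i$ generate a copy of $S_n$, which permutes each of the families $a,d,\xi,\eta$. By Remark~\ref{special}, applied over $\kk/(z)$, the elements $\{a_i,d_j\}$, $\{a_i,b_j\}$, and $\{c_i,d_j\}$ lie in $z\bH\subseteq\ep^2\Lambda$ for all $i$ and $j$. Consequently, modulo $\ep$, the $a_i$ and $d_i$ are pairwise anticommuting involutions, and they anticommute with every $\xi_j$ and $\eta_j$. Distinct $\xi_i$ anticommute, as do distinct $\eta_i$. This gives all the required relations except \eqref{KW1} and \eqref{KW2}. It also gives
\begin{equation}\label{bracket}
  [d_i\eta_i,a_j\xi_j]\equiv a_jd_i\{\eta_i,\xi_j\}\pmod{\ep\Lambda}.
\end{equation}

Put $\theta_{ij}=(a_i-a_j)(d_i-d_j)s_{ij}\in\Lambda/\ep\Lambda$. Using \eqref{rel1}, \eqref{rel2}, and \eqref{cross1}, we obtain
\[
  \{\eta_i,\xi_{i+1}\}=-\ep^{-2}\{b_i,a_{i+1}\}\equiv u\,\theta_{i,i+1}.
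\]
Since $\{a_1,d_1\}=0$, induction using \eqref{cross2} shows that $\ep^{-2}\{a_i,d_i\}\equiv u\sum_{k<i}\theta_{ki}$. Thus
\[
  \{\eta_n,\xi_n\}=\ep^{-2}\bigl(\gamma-\beta-\delta+\{a_n,d_n\}\bigr)\equiv t+u\sum_{k\neq n}\theta_{kn}.
\]
Conjugation by $S_n$ gives the corresponding formulas for all indices. Finally,
\[
  a_jd_i\,\theta_{ij}=(1+a_ia_j)(1+d_jd_i)s_{ij},\qquad
  a_id_i\,\theta_{ki}=-(1+a_ka_i)(1+d_kd_i)s_{ki}.
\]
Together with \eqref{bracket}, these identities yield \eqref{KW1} and \eqref{KW2}.

So the homomorphism exists. Its source is spanned by the monomials $\sfc^\kappa\sx^\lambda\sfe^\nu\sy^\mu w$, which are sent, up to sign, bijectively to the basis \eqref{lattice}. Hence it is an isomorphism.
\end{proof}

\section{The center}

In this final section, $\kk$ is a polynomial ring over $\C$ in finitely many variables, and the five parameters are arbitrary elements of $\kk$. The main cases are $\kk=\C$ and the universal case $\kk=\C[z,\alpha,\beta,\gamma,\delta]$. We let $Z$ denote the center of $\bH$ as an ungraded algebra. Let
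\[
  P=\kk[x_1,\dots,x_n]^{S_n}\otimes\kk[y_1,\dots,y_n]^{S_n}.
\]

\begin{lem}\label{free}
We have $P\subseteq Z$, and $\bH$ is a free $P$-module of rank $(4^nn!)^2\,n!$.
\end{lem}

\begin{proof}
Let $g$ be a symmetric polynomial in the $x_i$. It is central in $\cP_n$, and it commutes with $\varphi_i$ by Lemma~\ref{intertwiner}. Hence $(x_i-x_{i+1})[T_i,g]=0$, and so $[T_i,g]=0$ by Proposition~\ref{affinebasis}. Since $\partial$ and $\partial'$ annihilate each $x_i$, \eqref{pass} shows that $g$ commutes with $d_1$ and $b_n$. Thus $g\in Z$. By Proposition~\ref{duality}, the same is true of symmetric polynomials in the $y_i$.

The algebra $\cP_n$ is free of rank $4^nn!$ over $\kk[x_1,\dots,x_n]^{S_n}$. The last assertion now follows from the decomposition $\bH\cong\cP_n\otimes\cP'_n\otimes H_n$ of Theorem~\ref{basis}.
\end{proof}

Define the symmetric polynomial
\[
  D=\prod_i(x_i^2-4)\prod_{i\ne j}(x_i-x_j)\bigl((x_i-x_j)^2-z^2(x_ix_j-4)\bigr),
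\]
and put
\[
  K=\kk[x_1,\dots,x_n][D^{-1}],\qquad\cP^\circ=\cP_n[D^{-1}],\qquad\bH^\circ=\bH[D^{-1}].
\]
Then $\cP^\circ$ is the Clifford algebra of a nondegenerate quadratic form of rank $2n$ over $K$. So its center and its supercenter are both equal to $K$.

Write $T_i=U_i+B_i$, where
\[
  U_i=(x_i-x_{i+1})^{-1}\varphi_i,\qquad B_i=-z(x_i-x_{i+1})^{-1}M_i\in\cP^\circ.
\]
By Lemma~\ref{intertwiner}, $U_if=s_i(f)U_i$ for $f\in\cP^\circ$, and $B_i+s_i(B_i)=z$. The quadratic relation for $T_i$ therefore reads
\[
  U_i^2=1+B_i\,s_i(B_i)=1-\frac{z^2(x_ix_{i+1}-4)}{(x_i-x_{i+1})^2}\in K^\times .
\]
For each $w\in S_n$, choose a reduced expression, and let $U_w$ be the corresponding product of the $U_i$.

Let $C$ be the centralizer of $K$ in $\bH^\circ$. The sum $\sum_wCU_w$ is direct, because $U_wx_i=x_{w(i)}U_w$ and the differences $x_i-x_j$ are units. By triangularity and Proposition~\ref{affinebasis}, $A[D^{-1}]=\bigoplus_w\cP^\circ U_w$. The unit $U_vU_wU_{vw}^{-1}$ of this algebra centralizes $\cP^\circ$. So it lies in the summand $\cP^\circ$, and hence in $K$. Thus
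\begin{equation}\label{cocycle}
  U_vU_w\in K^\times U_{vw}.
\end{equation}

\begin{prop}\label{local}
There are elements $\omega_1,\dots,\omega_n\in\bH^\circ$ that commute with each other and with $K$, are algebraically independent over $K$, and satisfy $U_w\omega_iU_w^{-1}=\omega_{w(i)}$, such that
\[
  \bH^\circ=\bigoplus_{w\in S_n}\cC\,U_w .
\]
Here $\cC$ is the Clifford algebra of a quadratic form of rank $4n$ over $K[\omega]=K[\omega_1,\dots,\omega_n]$ with nonzero discriminant, and it is normalized by the $U_w$. The center of $\bH^\circ$ is $K[\omega]^{S_n}$.
\end{prop}

\begin{proof}
Since $x_1^2-4$ is invertible, we can write $d_1=\ell+d^\circ$, where $d^\circ$ anticommutes with $a_1$ and $c_1$, and $\ell$ is a linear combination of $a_1$ and $c_1$ with coefficients that are rational functions of $x_1$. Then $d^\circ$ anticommutes with all $a_j$ and $c_j$, and it commutes with $K$ and with $U_2,\dots,U_{n-1}$. Moreover, $(d^\circ)^2=1-\ell^2\in K$. We obtain $b^\circ$ from $b_n$ in the same way. If $n\geq2$, then $\{b^\circ,d^\circ\}=0$. Define
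\[
  d^\circ_{w(1)}=U_wd^\circ U_w^{-1},\qquad b^\circ_{w(n)}=U_wb^\circ U_w^{-1},\qquad w\in S_n .
\]
By \eqref{cocycle}, these elements are well defined, and conjugation by $U_w$ permutes their indices according to $w$. They anticommute with all $a_j$ and $c_j$, their squares lie in $K$, and $\{b_i^\circ,d_j^\circ\}=0$ for $i\ne j$.

We claim that $\{d_i^\circ,d_j^\circ\}\in K$ for $i\ne j$. It is enough to treat $(i,j)=(1,2)$. Write $T=T_1$, $U=U_1$, and $B=B_1$. Substitute $T=U+B$ and $T^{-1}=U+B-z$ into the relation $\{d_1,T^{-1}d_1T\}=0$, and take the component in $C$ of the direct sum $C\oplus CU$. We obtain
\[
  U^2\,\{d_1,Ud_1U^{-1}\}=-\{d_1,(B-z)d_1B\}.
\]
We have $Ud_1U^{-1}=s_1(\ell)+d_2^\circ$, so the anticommutator on the left is $\{d_1^\circ,d_2^\circ\}$. The right-hand side lies in the subalgebra $\cP^\circ+\cP^\circ d_1^\circ$, and this sum is direct by Theorem~\ref{basis}. Therefore $\{d_1^\circ,d_2^\circ\}=g+g'd_1^\circ$, with $g\in\cP^\circ$ even and $g'\in\cP^\circ$ odd. This element commutes with all $a_j$ and $c_j$. Hence $g$ and $g'$ lie in the supercenter of $\cP^\circ$, which means that $g\in K$ and $g'=0$. This proves the claim. The same argument, using $T_{n-1}$, shows that $\{b_i^\circ,b_j^\circ\}\in K$.

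Put $\omega_i=\{b_i^\circ,d_i^\circ\}$. By \eqref{jacobi} and the above, $\omega_i$ commutes with each of the $4n$ elements $a_j,c_j,b_j^\circ,d_j^\circ$. So the $K$-algebra $\cC_0$ that they generate is a quotient of a Clifford algebra $\cC$ over a polynomial ring $K[\omega]$, in which the $\omega_i$ are for the moment indeterminates. The discriminant of the quadratic form is nonzero, since its term of highest degree in $\omega$ is a unit multiple of $(\omega_1\dotsm\omega_n)^2$. Thus $\cC$ is a free $K[\omega]$-module whose generic fiber is central simple. In particular, its center is $K[\omega]$, and each of its nonzero two-sided ideals contains a nonzero element of $K[\omega]$.

The algebra $\bH^\circ$ is generated by $\cC_0$ and the $U_i$, and $\cC_0\subseteq C$. Hence $\bH^\circ=\bigoplus_w\cC_0U_w$. Suppose that $\cC\to\cC_0$ were not injective, and let $F=\Frac(K^{S_n})$. Then $\bH^\circ\otimes_{K^{S_n}}F$ would be a finite module over a commutative subalgebra that is a proper quotient of $\Frac(K)[\omega]$. Its Gelfand--Kirillov dimension over $F$ would be less than $n$. This is impossible, since it contains the polynomial ring $F[y_1,\dots,y_n]$ by Theorem~\ref{basis}. So $\cC=\cC_0$.

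A central element of $\bH^\circ$ commutes with $K$, and so lies in $\cC$. It therefore lies in $K[\omega]$, where it must be fixed by $S_n$. Conversely, every element of $K[\omega]^{S_n}$ is central.
\end{proof}

\begin{theo}\label{center}
\leavevmode
\begin{enumerate}
\item The center $Z$ is purely even. It is a normal Cohen--Macaulay domain, it is free of rank $n!$ over $P$, and it is a direct summand of $\bH$ as a $Z$-module.
\item For every specialization $\kk\to\C$, the natural map from $Z\otimes_\kk\C$ to the center of $\bH\otimes_\kk\C$ is an isomorphism. If $z=0$, then $Z=\kk[x_1,y_1,\dots,x_n,y_n]^{S_n}$.
\item Suppose that $\kk=\C$. Then $\bH$ is a prime noetherian algebra, and each simple $\bH$-module has dimension at most $4^nn!$. For all maximal ideals $\mathfrak m$ in a dense open subset of $\Spec Z$, the quotient $\bH/\mathfrak m\bH$ is the matrix algebra of size $4^nn!$.
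\end{enumerate}
\end{theo}

\begin{proof}
(a) By Lemma~\ref{free}, $\bH$ embeds in $\bH^\circ$, and $Z$ is a finite $P$-module. Proposition~\ref{local} gives $Z[D^{-1}]=K[\omega]^{S_n}$, which is a purely even normal domain. Let $D'$ be the polynomial obtained from $D$ by replacing each $x_i$ by $y_i$. By Proposition~\ref{duality}, $Z[D'^{-1}]$ is also a normal domain.

The polynomials $D$ and $D'$ involve disjoint sets of variables, and their lexicographically leading coefficients are $\pm1$. So they are coprime in the polynomial ring $P$. Since $\bH$ is free over $P$, it follows that $\bH=\bH[D^{-1}]\cap\bH[D'^{-1}]$. Therefore $Z=Z[D^{-1}]\cap Z[D'^{-1}]$ is normal.

Let $E=\Frac K[\omega]$ and $L=\Frac Z=E^{S_n}$. Then
\[
  \bH\otimes_ZL=\bigoplus_w(\cC\otimes_{K[\omega]}E)\,U_w .
\]
This is a crossed product of a simple algebra with a group that acts faithfully on its center $E$, so it is simple. Its dimension over its center $L$ is $16^n\,(n!)^2=(4^nn!)^2$. Comparing with Lemma~\ref{free}, we see that $Z$ has rank $n!$ over $P$.

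The reduced trace of an element of $\bH$ lies in $L$ and is integral over $Z$, so it lies in $Z$. Dividing the reduced trace by $4^nn!$ thus gives a $Z$-linear projection $\bH\to Z$. In particular, $Z$ is a summand of the free $P$-module $\bH$. So it is free over $P$ by the Quillen--Suslin theorem, and hence it is Cohen--Macaulay.

(b) Let $\bar Z$ be the center of $\bar\bH=\bH\otimes_\kk\C$, and let $\bar P=P\otimes_\kk\C$. By (a), $Z\otimes_\kk\C$ is a $\bar P$-module summand of $\bar\bH$ of rank $n!$. It is contained in $\bar Z$, which also has rank $n!$, by (a) for the ground ring $\C$. So the quotient $\bar Z/(Z\otimes_\kk\C)$ is a torsion submodule of a projective $\bar P$-module, and it vanishes.

If $z=0$, then $\bH=\bH_1^{\otimes n}\rtimes S_n$ by Remark~\ref{special}. The algebra $\bH_1^{\otimes n}$ is a Clifford algebra of even rank and nonzero discriminant over $\kk[x_1,y_1,\dots,x_n,y_n]$. This ring is therefore its center, and $S_n$ acts faithfully on it. The description of $Z$ follows.

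(c) The algebra $\bH$ is finite over the affine domain $Z$, and it is an order in a central simple $L$-algebra of degree $4^nn!$. So it is a prime noetherian algebra of PI degree $4^nn!$. For a prime affine $\C$-algebra that is finite over its center, the PI degree bounds the dimensions of the simple modules. Moreover, the quotients by the maximal ideals in a dense open subset of the spectrum of the center are matrix algebras of that size. See \cite[I.13, III.1]{BG02} for both facts.
\end{proof}

\end{document}
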